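\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\SA}{\operatorname{SNA}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Short proofs on the density of strongly norm attaining Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca that strongly norm attaining Lipschitz maps on the Euclidean unit circle are not dense, for any range space, although every molecule of the circle is strongly exposed. The failure of density follows from one estimate, which compares a perturbed map with its own norm. Next, we recover their compact spaces which contain $[0,1]$ and have the density, by changing a map at a single point. Finally, we give a direct proof of their theorems on the consequences of the density for compact and boundedly compact spaces, and remove a hypothesis from one of them.
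\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that the unit circle fails the density of strongly norm attaining Lipschitz maps. We first fix the terms. Our metric spaces are complete, pointed, and have at least two points. Our Banach spaces are real and non-zero. The \emph{slope} of a map $F\colon M\to Y$ at a pair of distinct points is
\[
s_F(x,y)=\frac{\|F(x)-F(y)\|}{d(x,y)},
\]
and $\Lip(M,Y)$ is the space of Lipschitz maps vanishing at the base point, normed by $\|F\|_L=\sup s_F$. Subtracting a constant changes no slope, so we define maps up to constants. When the supremum is a maximum, $F$ \emph{strongly attains its norm}, and we write $F\in\SA(M,Y)$.

Kadets, Mart\'in and Soloviova \cite[Example 2.1]{kms} showed that $\SA([0,1],\R)$ is not dense, by integrating the indicator of a fat Cantor set. This was extended to length spaces in \cite[Theorem 2.2]{ccgmr}. Both arguments depend on points being aligned, or almost aligned. Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca \cite{cgmr} then obtained the following results (see Subsection~\ref{sub:notation} for the definitions).
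\begin{enumerate}
\item[(R1)] Density fails on the Euclidean unit circle $\T$, although $\T$ is Gromov concave \cite[Theorem 2.1]{cgmr}.
\item[(R2)] Density holds, for every range space, on certain compact spaces containing $[0,1]$ \cite[Theorem 2.5]{cgmr}.
\item[(R3)] On a compact space containing no isometric copy of an interval, density is equivalent to the density of non-local maps, and to that of absolutely strongly exposing operators. On a boundedly compact space, it implies that strongly exposed points generate the unit ball of the free space \cite[Theorems 3.7 and 3.15, Corollary 3.21]{cgmr}.
\end{enumerate}

Our main concern is (R1). Its proof in \cite{cgmr} starts from a recursively defined Cantor set, suggested by F.~Nazarov, and shows that the associated function on an arc has norm exactly one and does not attain it. That function is then given a negative derivative on the gaps. Nearby functions are normalised and compared with the original one in each of two orientations, and the example is finally extended from the arc to the circle. Gromov concavity is deduced from Clarkson's strengthened triangle inequality. Chiclana \cite{chiclana} later treated $C^1$ curves by the same scheme, with more elaborate Cantor sets.

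We keep two ideas from these works: integrating over a nowhere dense set, from \cite{kms}, and playing gaps of quadratic size against the cubic difference between arc and chord, from Nazarov's set \cite[Lemma 2.3]{cgmr}. The simplification comes from measuring a nearby map $G$ against \emph{its own} norm. Along the circle, $G$ moves with speed at most $\|G\|_L$, and with at most half that speed on the gaps. This already makes every slope of $G$ smaller than $\|G\|_L$. Hence no norm has to be computed, and the auxiliary function, the normalisation, the orientations and the extension step are all unnecessary. The recursion is replaced by a union of periodic sets, as is customary in metric Diophantine approximation, and Gromov concavity follows from the law of sines.

The other two results also have short proofs, which are independent of that of (R1). For (R2) it is enough to move one value of the map (Theorem~\ref{thm:rows}). For (R3), two explicit perturbations replace the characterisations of extreme and denting molecules used in \cite{cgmr} (Theorem~\ref{thm:consequences}). They also show that the hypothesis on intervals is superfluous. This answers the question following \cite[Remark 3.10]{cgmr} and, for boundedly compact spaces, the question of Choi and Jung \cite[Section 2]{cj} on the density of strongly exposing Lipschitz functions. No result of \cite{cgmr} is used in our proofs.

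\subsection{Notation and background}\label{sub:notation}
Lebesgue measure is denoted by $\lambda$. The Lipschitz-free space $\Free(M)$ is the closed span of the evaluations $\delta(x)$ in $\Lip(M,\R)^*$. Linearisation $F\mapsto\hat F$ identifies $\Lip(M,Y)$ isometrically with the space of operators from $\Free(M)$ to $Y$; see \cite{weaver}. The \emph{molecules} $m_{x,y}=(\delta(x)-\delta(y))/d(x,y)$ satisfy $\|\hat F(m_{x,y})\|=s_F(x,y)$, and they form a norm closed set \cite[Section 2]{gppr}. By the Hahn--Banach theorem, a symmetric set $\Gamma\subset B_{\Free(M)}$ satisfies $\cco(\Gamma)=B_{\Free(M)}$ as soon as it is norming for $\Lip(M,\R)$.

Write $(x,y)_z=\frac12(d(x,z)+d(z,y)-d(x,y))$. The space $M$ is \emph{Gromov concave} if for every pair $x\neq y$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gromov}
(x,y)_z\geq\varepsilon\min\{d(x,z),d(y,z)\}\qquad\text{for all }z\in M\setminus\{x,y\}.
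\end{equation}
As in \cite{cgmr}, we pass from this metric condition to the free space by the following result.

\begin{fact}[{\cite[Theorem 5.4]{gpr}}]\label{fact}
The molecule $m_{x,y}$ is a strongly exposed point of $B_{\Free(M)}$ if and only if \eqref{eq:gromov} holds for some $\varepsilon>0$.
\end{fact}

The remaining definitions are needed only for (R2) and (R3). Let $\Gamma$ be a subset of the unit sphere of a Banach space $X$, and consider families of norm-one functionals $(h_m)_{m\in\Gamma}$ with $h_m(m)=1$. The set $\Gamma$ is \emph{uniformly strongly exposed} if, for some such family, the diameter of $\{\mu\in B_X\colon h_m(\mu)>1-\delta\}$ tends to $0$ with $\delta$, uniformly in $m$. The space $X$ has \emph{property $\alpha$} if there are a symmetric $\Gamma$ with $\cco(\Gamma)=B_X$, such a family, and $\rho<1$ with $|h_m|\leq\rho$ on $\Gamma\setminus\{\pm m\}$ for all $m\in\Gamma$.

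An operator $T$ on $X$ is \emph{absolutely strongly exposing} if there is a unit vector $m$ such that every sequence $(\mu_n)$ in $B_X$ with $\|T\mu_n\|\to\|T\|$ has a subsequence converging to $m$ or to $-m$. A Lipschitz map $F$ is \emph{non-local} if there is $\varepsilon>0$ such that $s_F(x,y)\leq\|F\|_L-\varepsilon$ whenever $0<d(x,y)<\varepsilon$. A metric space is \emph{boundedly compact} if its closed balls are compact.

\section{The two examples}

We begin with the main theorem.

\begin{theorem}\label{thm:circle}
Let $\T$ be the unit circle with the Euclidean distance.
\begin{enumerate}
\item[(a)] For every Banach space $Y$, the set $\SA(\T,Y)$ is not dense in $\Lip(\T,Y)$.
\item[(b)] $\T$ is Gromov concave. Thus every molecule is a strongly exposed point of $B_{\Free(\T)}$.
\end{enumerate}
\end{theorem}

For (a) we need a set of positive measure which misses a definite part of every interval.

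\begin{lemma}\label{lem:set}
There is a measurable set $C\subset[0,1]$ of positive measure such that $\lambda(I\setminus C)>\ell^3/12$ for every interval $I\subset\R$ of length $\ell\in(0,\pi]$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $E_n=2^{-n}\mathbb Z+[0,4^{-n}/2]$. Since $\sum_n\lambda(E_n\cap[0,1])=\sum_n2^{-n-1}=1/2$, there is a set $C\subset[0,1]$ of measure $1/6$ which misses every $E_n$.

If $\ell\leq1$, take $n\geq1$ with $2^{-n}\leq\ell\leq2^{1-n}$. Then $I$ covers a full period of $E_n$, so $\lambda(I\setminus C)\geq4^{-n}/2\geq\ell^2/8>\ell^3/12$. If $1<\ell\leq\pi$, then $\lambda(I\setminus C)\geq\ell-1/6>5\ell/6>\ell^3/12$, because $\pi^2<10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
(a). Any two distinct points of $\T$ can be written as $e^{is}$ and $e^{it}$, where $I=[s,t]\subset[-\pi,2\pi]$ has length $\ell\in(0,\pi]$. Their distance is $2\sin(\ell/2)\geq2\ell/\pi$.

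Split the set $C$ of Lemma~\ref{lem:set} into two sets $C_+$, $C_-$ of equal measure, and put $\varphi(r)=\int_0^r(\chi_{C_+}-\chi_{C_-})$. This non-zero Lipschitz function vanishes outside $[0,1]$, and $\varphi'=0$ a.e.\ outside $C$. Hence, for a unit vector $w\in Y$, the formula
\[
F(e^{ir})=\varphi(r)\,w\qquad(-\pi\leq r\leq2\pi)
\]
defines a non-zero Lipschitz map on $\T$. We show that no $G$ with $\|G-F\|_L\leq\frac13\|F\|_L$ strongly attains its norm. Put $L=\|G\|_L$. Then $L\geq\frac23\|F\|_L>0$, so $\|G-F\|_L\leq L/2$.

Fix $e^{is}$, $e^{it}$ as above, take a norm-one $y^*\in Y^*$ which norms $G(e^{it})-G(e^{is})$, and let $g(r)=y^*(G(e^{ir}))$. As $r\mapsto e^{ir}$ is $1$-Lipschitz, $g$ is $L$-Lipschitz and $g-y^*(w)\varphi$ is $(L/2)$-Lipschitz on $I$. Thus $g'\leq L$ a.e.\ on $I$, and $g'\leq L/2$ a.e.\ on $I\setminus C$. By Lemma~\ref{lem:set} and the inequality $\sin\theta\geq\theta-\theta^3/6$ for $\theta\geq0$,
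\[
\|G(e^{it})-G(e^{is})\|=\int_Ig'\leq L\Bigl(\ell-\frac{\lambda(I\setminus C)}2\Bigr)<L\Bigl(\ell-\frac{\ell^3}{24}\Bigr)\leq2L\sin\frac\ell2=L\,|e^{it}-e^{is}|.
\]
So every slope of $G$ is smaller than $L$.

(b). Let $x,y,z\in\T$ be distinct, and put $a=d(x,z)$, $b=d(y,z)$, $c=d(x,y)$. By symmetry we may assume $a\leq b$, so that $b\geq c/2$. Let $\alpha$ and $\beta$ be the angles of the triangle $xyz$ at $x$ and $y$. The law of sines gives $\sin\alpha=b/2$, whence $\cos\alpha\leq1-b^2/8$. Therefore
\[
c=a\cos\alpha+b\cos\beta\leq a+b-\frac{ab^2}{8}\leq a+b-\frac{c^2}{32}\,a.
\]
This is \eqref{eq:gromov} with $\varepsilon=d(x,y)^2/64$. The last assertion is Fact~\ref{fact}.
\end{proof}

We turn to (R2). Consider the \emph{rows} $A_n=\{(k2^{-n},2^{-n})\colon k=0,\dots,2^n\}$ for $n\geq0$, and their union $A$. For $p=1,2$, let $\M_p$ be the compact set $A\cup([0,1]\times\{0\})$ with the $\ell_p$ distance. Note that $A$ is dense in $\M_p$.

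\begin{theorem}\label{thm:rows}
For $p=1,2$ and every Banach space $Y$, the set $\SA(\M_p,Y)$ is dense in $\Lip(\M_p,Y)$. In addition:
\begin{enumerate}
\item[(a)] $\Free(\M_1)$ has property $\alpha$;
\item[(b)] $B_{\Free(\M_2)}$ is not the closed convex hull of a uniformly strongly exposed set.
\end{enumerate}
\end{theorem}

A point $u\in A_n$ is at distance at least $r(u):=2^{-n-1}$ from all other points, so the function $b_u=r(u)\chi_{\{u\}}$ is $1$-Lipschitz. These functions, and the points used for (b), come from \cite[Propositions 2.6 and 2.9]{cgmr}. The new observation is that a single $b_u$ always suffices for the approximation.

\begin{proof}
Let $\|F\|_L=1$ and $0<\varepsilon<1$. We claim that there are distinct $u,v\in A$ with
\begin{equation}\label{eq:rows}
\|F(u)-F(v)\|>d(u,v)-\varepsilon r(u).
\end{equation}
Suppose not. Neighbours in the row of $u$ are $2r(u)$ apart, so $F$ is $(1-\varepsilon/2)$-Lipschitz on each row. Take distinct $u\in A_n$ and $v\in A_k$ with $n\leq k$. Passing through the point of $A_k$ with the same abscissa as $u$, we get
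\[
\|F(u)-F(v)\|\leq2r(u)+(1-\varepsilon/2)\,d(u,v).
\]
Multiply this by $\varepsilon/2$ and add the negation of \eqref{eq:rows}:
\[
(1+\varepsilon/2)\,\|F(u)-F(v)\|\leq(1+\varepsilon/2-\varepsilon^2/4)\,d(u,v).
\]
Since $A$ is dense, $\|F\|_L<1$. This contradiction proves the claim.

Take $u,v$ as in \eqref{eq:rows} and a unit vector $w$ with $F(u)-F(v)=\|F(u)-F(v)\|w$. The map $G=F+\varepsilon b_uw$ satisfies $\|G-F\|_L\leq\varepsilon$ and $s_G(u,v)>1$. Its slopes at pairs not containing $u$ are at most $1$. So $\|G\|_L$ is the supremum of the continuous function $s_G(u,\cdot)$ on the compact set $\M_p\setminus\{u\}$, and it is attained.

(a). An \emph{edge} joins either two neighbours in a row, or a point of $A_n$ to the point of $A_{n+1}$ below it. Any two points of $A$ are joined by edges whose lengths add up to their $\ell_1$ distance: go down, then sideways. Thus the molecules of edges, with both signs, form a norming set. It remains to find, for each edge, a function with slope $1$ on it and slope at most $1/2$ on all other edges.

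For the edge going down from $u$, take $b_u$. That edge has length $r(u)$, and the other edges at $u$ have length $2r(u)$. For the edge from $v=(a,\ell)$ to $u=(a+\ell,\ell)$, take $\frac12(\psi+b_u-b_v)$, where $\psi(t_1,t_2)=\min\{(t_1-a)^+,\ell\}$. Its slope on this edge is $1$. On any other edge, at most one of the $1$-Lipschitz functions $\psi$, $b_u$, $b_v$ is non-constant.

(b). Let $\Gamma$ be a set of unit vectors with $\cco(\Gamma)=B_{\Free(\M_2)}$. Put $x_n=(0,2^{-n})$, $y_n=(1,2^{-n-1})$ and $z_n=(1/2,2^{-n-1})$. The function $z\mapsto(x_n,y_n)_z$ is positive on the compact set $\M_2\setminus\{x_n,y_n\}$, so $m_{x_n,y_n}$ is strongly exposed by Fact~\ref{fact}. Every slice of the ball meets $\Gamma$, so there are $\mu_n\in\Gamma$ with $\|\mu_n-m_{x_n,y_n}\|\to0$.

Let $h_n$ be any norm-one functionals with $h_n(\mu_n)=1$. We have $m_{x_n,y_n}=\alpha_nm_{x_n,z_n}+\beta_nm_{z_n,y_n}$ with $\alpha_n,\beta_n\to1/2$. Hence $h_n(m_{x_n,z_n})\to1$ and $h_n(m_{z_n,y_n})\to1$. But these two molecules are at distance $2$, as the function $d(\cdot,z_n)$ shows. So $\Gamma$ is not uniformly strongly exposed.
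\end{proof}

\section{What the density implies}

The next theorem contains (R3), with no assumption on copies of intervals.

\begin{theorem}\label{thm:consequences}
Let $M$ be boundedly compact and let $Y$ be a Banach space. The following are equivalent.
\begin{enumerate}
\item[(i)] $\SA(M,Y)$ is dense in $\Lip(M,Y)$.
\item[(ii)] $\SA(M,Y)$ contains a dense open set consisting of non-local maps.
\item[(iii)] Absolutely strongly exposing operators from $\Free(M)$ to $Y$ are dense.
\end{enumerate}
They imply that $B_{\Free(M)}$ is the closed convex hull of its strongly exposed points. For compact $M$, they are also equivalent to the density of non-local maps.
\end{theorem}

Let $\U$ be the set of those $F\in\Lip(M,Y)$ for which there is $\theta<\|F\|_L$ such that the set
\[
P=\{(x,y)\colon x\neq y,\ s_F(x,y)\geq\theta\}
\]
is bounded and $\inf_Pd(x,y)>0$. Its members are non-local. It is an open cone, because $|s_F-s_G|\leq\|F-G\|_L$.

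The proof rests on two lemmas. The first needs no compactness. Its initial perturbation is modelled on \cite[Lemma 3.2]{cgmr}, and the new step is to add a ramp inside one gap.

\begin{lemma}\label{lem:ramp}
For any metric space $M$, if $\SA(M,Y)$ is dense, then so is $\U$.
\end{lemma}

\begin{proof}
Let $\|F\|_L=1$ and $0<\varepsilon<1$. Choose $p\neq q$ with $s_F(p,q)>1-\varepsilon/2$, and put $D=d(p,q)$. Let $I_{a,b}$ be the closed interval with endpoints $d(a,q)$ and $d(b,q)$; its length is at most $d(a,b)$. For a compact set $E\subset[0,D]$ define
\[
f_E(a)=\lambda\bigl(E\cap[0,d(a,q)]\bigr),\qquad\text{so that}\qquad|f_E(a)-f_E(b)|=\lambda(E\cap I_{a,b})\leq d(a,b).
\]
Take a nowhere dense compact set $C\subset[0,D]$ with $\lambda(C)\geq D/2$. Put $H=F+\varepsilon f_Cw$, where $w$ is the unit vector in the direction of $F(p)-F(q)$. Then $s_H(p,q)>1$, so $1<\|H\|_L\leq1+\varepsilon$. Choose $G\in\SA(M,Y)$ with $\|G-H\|_L<\frac12(\|H\|_L-1)$. The numbers $L=\|G\|_L$ and $L'=1+\|G-H\|_L$ satisfy $L'<L$, and
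\begin{equation}\label{eq:gap}
s_G(a,b)\leq L'\qquad\text{whenever }\lambda(C\cap I_{a,b})=0.
\end{equation}

Let $s_G(x,y)=L$, with $d(x,q)\geq d(y,q)$. By \eqref{eq:gap}, the interval $I_{x,y}\cap[0,D]$ is non-degenerate. So it contains a non-degenerate compact interval $J$ disjoint from $C$. Put
\[
K=G+\eta f_Jw',\qquad\eta=\min\{L-L',\varepsilon\},
\]
where $w'$ is the unit vector in the direction of $G(x)-G(y)$. Then $\|K-F\|_L\leq3\varepsilon$ and $s_K(x,y)>L$.

Fix $\theta$ with $L<\theta<\|K\|_L$, and suppose $s_K(a,b)\geq\theta$. The interval $I_{a,b}$ meets $J$, since otherwise $s_K(a,b)=s_G(a,b)\leq L$. It also meets $C$, since otherwise $s_K(a,b)\leq L'+\eta\leq L$ by \eqref{eq:gap}. Hence $d(a,b)\geq\operatorname{dist}(J,C)>0$, and one of $a,b$ is within distance $D$ of $q$. Finally, $\theta\leq L+\eta D/d(a,b)$ bounds $d(a,b)$ from above. Thus $K\in\U$.
\end{proof}

The second lemma uses a shortest norming pair, as in \cite[Lemma 3.13]{cgmr}, where the idea is traced to \cite{ikw}.

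\begin{lemma}\label{lem:shortest}
If $M$ is boundedly compact and $F\in\U$, then $\hat F$ attains its norm at a strongly exposed molecule.
\end{lemma}

\begin{proof}
Assume $\|F\|_L=1$. The set $P$ is compact, so among the pairs of slope $1$ there is one, $(x,y)$, of least distance $D$. Again by compactness, there is $c\in(0,1/2]$ such that $s_F\leq1-c$ at all pairs of distance at most $2D/3$.

Let $z\neq x,y$ and, by symmetry, assume $a:=d(x,z)\leq d(y,z)$. If $a\leq2D/3$, then $D=\|F(x)-F(y)\|\leq(1-c)a+d(z,y)$, so $2(x,y)_z\geq ca$. Otherwise $2(x,y)_z\geq2a-D\geq a/2\geq ca$. Now apply Fact~\ref{fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
Assume (i). The two lemmas give (ii), with the open set $\U$. For (iii) we use the standard rank-one perturbation, as in \cite[Proposition 3.14]{cgmr}. Let $F\in\U$ have norm one, and let $\hat F$ attain its norm at a molecule $m$ which is strongly exposed by a norm-one functional $h$. For $\varepsilon>0$, the operator $T=\hat F+\varepsilon h(\cdot)\hat F(m)$ has norm $1+\varepsilon$. If $\|\mu_n\|\leq1$ and $\|T\mu_n\|\to1+\varepsilon$, then $|h(\mu_n)|\to1$, so a subsequence of $(\mu_n)$ tends to $m$ or to $-m$. Since $\U$ is a dense cone, (iii) follows.

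Still assuming (i), let $\Gamma$ be the set of strongly exposed points of $B_{\Free(M)}$. The equality $\|F\|_L=\sup_{m\in\Gamma}\|\hat F(m)\|$ holds on $\U$, hence on all of $\Lip(M,Y)$. Applying it to maps with values in a line shows that $\Gamma$ is norming. So $\cco(\Gamma)=B_{\Free(M)}$.

Conversely, (ii) contains (i). An absolutely strongly exposing operator attains its norm at a limit of molecules, which is a molecule, so (iii) implies (i). Finally, a non-local map on a compact space strongly attains its norm by compactness, so the density of such maps implies (i).
\end{proof}

\end{document}
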